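\documentclass[a4paper,11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pre}{Pre}
\DeclareMathOperator{\post}{Post}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}

\title{A Short Proof of Average-Case Hardness\\ for Linear Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gryaznov, Pudl\'ak and Talebanfard (CCC'22) proved that directional affine
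extractors are hard on average for strongly read-once linear branching programs,
and that $\Tr(xyz)$ is such an extractor. We give short, self-contained proofs of
both statements, with the original constants.
\begin{itemize}
  \item {\bf Average-case lower bound.} We group the inputs into classes on which
  the program is constant, and observe that certain translations permute these
  classes. One application of the Cauchy--Schwarz inequality then gives the
  bound. The argument needs neither the normal form of the original proof nor the
  decomposition into independent sources of Chattopadhyay and Liao (CCC'23). The
  read-once condition enters only through an inequality between dimensions.

  \item {\bf Explicit function.} We bound the bias of the derivatives of
  $\Tr(xyz)$ on an affine subspace by counting the slices of the subspace on
  which they are not balanced.
\end{itemize}
\end{abstract}

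\section{Introduction}

Parity decision trees and read-once branching programs (BPs) are two of the few
models for which strong average-case lower bounds are known. For parity decision
trees, Cohen and Shinkar~\cite{CS16} derived such bounds from affine extractors.
Gryaznov, Pudl\'ak and Talebanfard~\cite{GPT22} introduced \emph{strongly
read-once linear BPs}, which contain both models, together with a matching
pseudo-random object, the \emph{directional affine extractor}. Their main theorem
concerns an $n$-variable directional affine extractor for dimension $d$ with bias
$\epsilon<1/2$. It says that a program of size at most $\epsilon 2^{n-d-1}$
disagrees with this function on at least a $(1-\sqrt{2\epsilon})/2$ fraction of
the inputs. Applied to the cubic function $\Tr(xyz)$, it gives an explicit
average-case lower bound of $2^{n/3-o(n)}$.

\bigskip
\noindent{\bf Earlier proofs.} The proof in~\cite{GPT22} first rebuilds the
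program so that all paths to a node have the same query space, and pads the short
paths. It then chooses a special representative for the affine subspace of each
path. The errors at one node are estimated by double counting and the
Cauchy--Schwarz inequality, and these estimates are combined by Jensen's
inequality.

The closest work to ours, and the simplest earlier route that we know, is that of
Chattopadhyay and Liao~\cite{CL23}. They leave the program unchanged and stop each
computation at a suitable edge. They extend the past and future query spaces of
that edge to a complementary pair, and use it to write the input, conditioned on
the edge, as a sum of two independent sources. An estimate of the conditional
entropy of these sources shows that sumset extractors are hard for the model. A
separate argument, in the style of the leftover hash lemma, shows that
directional affine extractors extract from sums of this kind.

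\bigskip
\noindent{\bf Other related work.} Stronger explicit bounds have since been
obtained from better extractors: $2^{n-o(n)}$ in~\cite{CL23}, $2^{n-O(\log n)}$
by Li~\cite{Li23}, and $2^{n-o(n)}$ with correlation $2^{-n^{\Omega(1)}}$ by Li
and Zhong~\cite{LZ24}. The last of these is an application of the theorem that we
reprove. Recently Li and Zhong~\cite[Theorem~1.5]{LZ26} showed that, for
$d\le n-2$, a directional affine extractor has correlation at most
$\bigl(2s(\epsilon+2^{-\lfloor (n-d)/2\rfloor})\bigr)^{1/2}$ with every
\emph{weakly} read-once program of size $s$. This covers a larger class of
programs. However, it is non-trivial only when $s$ is smaller than both
$1/\epsilon$ and $2^{(n-d)/2}$, so it does not imply the theorem of~\cite{GPT22}.

\subsection{Our contributions}

We prove that the squared correlation between the extractor and a strongly
read-once program of size $s$ is at most
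\[
  \epsilon+s\cdot 2^{d+1-n}
\]
(Theorem~\ref{thm:main}). Setting $s\le\epsilon 2^{n-d-1}$ gives exactly the main
theorem of~\cite{GPT22}.

\bigskip
\noindent{\bf Translating a pair of inputs.} We divide the inputs into at most
$2s\cdot 2^d$ classes and draw two inputs from the same random class. Shifting
both by a random vector from a suitable $d$-dimensional space does not change
their joint distribution. For two distinct inputs, the average over this shift is
the very quantity that a directional affine extractor bounds by $\epsilon$. The
other term in the bound accounts for the event that the two inputs coincide.

Two ingredients are borrowed. Stopping at the edge where a dimension crosses a
threshold is the idea of Chattopadhyay and Liao~\cite{CL23}. Separating equal
from distinct pairs in a second moment is the idea behind the leftover hash
lemma~\cite{ILL89}, and a form of it is used in~\cite{GPT22}. Our observation is
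that a symmetry of the classes connects these two steps directly. The product
structure that both earlier proofs construct is unnecessary, and so are the
choice of complements, the entropy estimate and the convexity argument. Indeed,
our proof never uses the independence of past and future queries beyond a
dimension count, and it applies to programs in which they are dependent
(Remark~\ref{rem:overlap}).

\bigskip
\noindent{\bf The explicit function.} In~\cite{GPT22}, the function $\Tr(xyz)$ is
analyzed by computing the Fourier coefficients of its restricted derivatives and
invoking a lemma on bent functions. We reach the same parameters with the
standard character sum argument for the inner product
(Theorem~\ref{thm:construction}). Thus the explicit lower bound
(Corollary~\ref{cor:explicit}) is also proved here from first principles. We do
not treat the results of~\cite{GPT22} on affine mixedness and proof complexity.

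\subsection{Strongly read-once linear branching programs}

A \emph{linear branching program} on $\bbF_2^n$ is a directed acyclic graph with
one source and with sinks labeled $0$ and $1$. Each inner (non-sink) node $v$,
the source included, carries a linear form $q_v$ and has a $0$-edge and a
$1$-edge leaving it. An input $x$ starts at the source, leaves each inner node
$v$ along the $q_v(x)$-edge, and receives the label of the sink it reaches. The
\emph{size} $s$ is the number of inner nodes, so there are $2s$ edges. Counting
the sinks as well would only weaken the statements below.

Let $\pre_v$ be the span of the forms $q_u$ over all proper ancestors $u$ of $v$.
Let $\post_v$ be the span of the forms $q_w$ over all inner nodes $w$ reachable
from $v$, including $v$ itself. In particular, $\pre_v=\{0\}$ at the source and
$\post_v=\{0\}$ at a sink.

\begin{definition}[\cite{GPT22}]
A linear BP is \emph{strongly read-once} if $\pre_v\cap\post_v=\{0\}$ at each
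inner node~$v$.
\end{definition}

The linear forms on $\bbF_2^n$ make up an $n$-dimensional space, so each inner
node of such a program satisfies
\begin{equation}\label{eq:dim}
  \dim\pre_v+\dim\post_v\le n .
\end{equation}
We use no other consequence of the definition.

\section{Notation and basic facts}

All subspaces and dimensions are over $\bbF_2$. For $h\colon\bbF_2^n\to\bbF_2$
and a non-empty set $S\subseteq\bbF_2^n$, put
\[
  \bias(h|_S)=\frac{1}{|S|}\,\Bigl|\sum_{x\in S}(-1)^{h(x)}\Bigr|,
\]
and write $\bias(h)$ when $S=\bbF_2^n$. The \emph{correlation} of $f$ and $g$ is
$\bias(f+g)$, and $\dist(f,g)$ is the fraction of inputs on which they differ.
Since $\E_x(-1)^{f(x)+g(x)}=1-2\dist(f,g)$, we have
\begin{equation}\label{eq:dist}
  \dist(f,g)\ge\frac{1-\bias(f+g)}{2}.
\end{equation}

\subsection{The trace map}

Let $q=2^k$, and identify $\bbF_2^k$ with the field $\bbF_q$ by any linear
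isomorphism. The trace $\Tr(x)=x+x^2+\dots+x^{2^{k-1}}$ is a non-zero linear map
from $\bbF_q$ to $\bbF_2$ (see, e.g., \cite{LN96}). Since $\bbF_q$ is a field,
the bilinear form $(u,m)\mapsto\Tr(um)$ is therefore non-degenerate, which gives
the following standard fact.

\begin{proposition}\label{prop:trace}
If $U$ is a subspace of $\bbF_q$, then
$U^\perp=\{m\in\bbF_q:\Tr(um)=0\text{ for all }u\in U\}$ has $q/|U|$ elements.
\end{proposition}

\subsection{Directional affine extractors}

The derivative of $f\colon\bbF_2^n\to\bbF_2$ in direction $a$ is
$D_af(x)=f(x+a)+f(x)$.

\begin{definition}[\cite{GPT22}]
We call $f$ a \emph{directional affine extractor} for dimension $d$ with bias
$\epsilon$ if $\bias(D_af|_S)\le\epsilon$ whenever $a\ne0$ and $S$ is an affine
subspace of dimension $d$.
\end{definition}

\section{An explicit directional affine extractor}

The function we consider is linear in each of its three arguments, so we sum over
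one argument first.

\begin{theorem}[\cite{GPT22}]\label{thm:construction}
Let $q=2^k$ and define $f\colon\bbF_q^3\to\bbF_2$ by $f(x,y,z)=\Tr(xyz)$. Then
$\bias(D_af|_S)\le q^2/|S|$ for all $a\neq0$ and all affine subspaces $S$. Hence,
for each integer $1\le c\le k$, the function $f$ is a directional affine
extractor for dimension $2k+c$ with bias $2^{-c}$.
\end{theorem}

\begin{proof}
Let $a=(a_1,a_2,a_3)$. By symmetry we may take $a_3\ne0$. We have
\[
  D_af(x,y,z)=\Tr\bigl(x\cdot m(y,z)\bigr)+\Tr\bigl(a_1(y+a_2)(z+a_3)\bigr),
  \qquad m(y,z)=a_3y+a_2z+a_2a_3 ,
\]
and $m$ takes each value in $\bbF_q$ exactly $q$ times.

The non-empty slices $\{x:(x,y,z)\in S\}$ are all cosets of one subspace
$U=\{u:S+(u,0,0)=S\}$. The sum of $(-1)^{D_af}$ over such a slice is zero unless
$m(y,z)\in U^\perp$. By Proposition~\ref{prop:trace}, this leaves at most
$q\cdot q/|U|$ slices, each with $|U|$ points. So the sum over $S$ has absolute
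value at most $q^2$.
\end{proof}

\section{Average-case lower bound}

We now prove the main theorem. Its second assertion is the statement
in~\cite{GPT22}.

\begin{theorem}\label{thm:main}
Let $f\colon\bbF_2^n\to\bbF_2$ be a directional affine extractor for dimension
$d$ with bias $\epsilon$, and let $g$ be computed by a strongly read-once linear
BP of size $s$. Then
\[
  \bias(f+g)^2\le\epsilon+s\cdot2^{d+1-n}.
\]
In particular, if $s\le\epsilon\cdot2^{n-d-1}$, then
$\dist(f,g)\ge\frac{1-\sqrt{2\epsilon}}{2}$.
\end{theorem}

\begin{proof}
We may assume $d<n$, as otherwise the right-hand side exceeds $1$. Let $e(x)$ be
the first edge on the path of $x$ whose head $v$ is a sink or has
$\dim\pre_v\ge n-d$. By~\eqref{eq:dim}, $\dim\post_v\le d$. Put $x$ and $y$ in
the same \emph{class} if $e(x)=e(y)$ and every form in $\post_v$ takes the same
value on $x$ and $y$. Such inputs follow the same path from $v$ onwards, so $g$
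is constant on each class. There are at most $2s\cdot2^d$ classes.

Let $e=e(x)$ have tail $u$. Then $\dim\pre_u<n-d$, because $u$ is either the
source or the head of an earlier edge on the path. So we can fix a
$d$-dimensional subspace $V_e\subseteq\bbF_2^n$ on which $q_u$ and all forms in
$\pre_u$ vanish. For $t\in V_e$, the inputs $x$ and $x+t$ follow the same path up
to and including $e$, so $e(x+t)=e$. Adding $t$ to two inputs also leaves their
difference unchanged. Hence \emph{translation by $t\in V_e$ permutes the classes
with edge $e$.}

Now choose $x$ uniformly from $\bbF_2^n$, then $y$ uniformly from the class of
$x$, and then $t$ uniformly from $V_{e(x)}$. Each pair of points in a class $C$
occurs as $(x,y)$ with probability $2^{-n}/|C|$. Translation preserves $|C|$, so
$(x+t,y+t)$ has the same distribution as $(x,y)$. Since $g$ is constant on
classes, the triangle and Cauchy--Schwarz inequalities give
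\[
  \bias(f+g)^2\le\sum_C\frac{|C|}{2^n}\,\bias(f|_C)^2
  =\E\,(-1)^{f(x)+f(y)}
  =\E\,(-1)^{f(x+t)+f(y+t)} .
\]
For fixed $x\ne y$, the average of the last expression over $t$ is the average of
$(-1)^{D_{x+y}f}$ over the $d$-dimensional affine subspace $x+V_{e(x)}$, which is
at most $\epsilon$. Each class contributes exactly $2^{-n}$ to $\Pr[x=y]$.
Therefore
\[
  \bias(f+g)^2\le\epsilon+\Pr[x=y]\le\epsilon+2s\cdot2^{d-n}.
\]
The bound on $\dist(f,g)$ follows from~\eqref{eq:dist}.
\end{proof}

Combining the two theorems recovers the explicit lower bound.

\begin{corollary}[\cite{GPT22}]\label{cor:explicit}
Let $n=3k$, let $f(x,y,z)=\Tr(xyz)$ on $\bbF_{2^k}^3$, and let $1\le c<k/2$ be an
integer. If $g$ is computed by a strongly read-once linear BP of size at most
$2^{n/3-2c-1}$, then $\dist(f,g)\ge\frac12-2^{-(c+1)/2}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:construction}, we can apply Theorem~\ref{thm:main} with
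$d=2k+c$ and $\epsilon=2^{-c}$. For these values
$\epsilon\cdot2^{n-d-1}=2^{k-2c-1}$ and $\sqrt{2\epsilon}/2=2^{-(c+1)/2}$.
\end{proof}

Any $c=o(n)$ that tends to infinity gives size $2^{n/3-o(n)}$ and distance
$\frac12-2^{-o(n)}$, which is how the bound is stated in~\cite{GPT22}.

\begin{remark}\label{rem:overlap}
The proof of Theorem~\ref{thm:main} uses~\eqref{eq:dim} only to count the
classes. Suppose that an arbitrary linear BP satisfies
$\dim\pre_v+\dim\post_v\le n+r$ at each inner node, for some $r\ge0$. This holds,
for example, if $\dim(\pre_v\cap\post_v)\le r$ throughout. Then there are at most
$2s\cdot2^{d+r}$ classes, and the same proof gives
$\bias(f+g)^2\le\epsilon+s\cdot2^{d+r+1-n}$. Even for $r=0$, such a program may
repeat a query along a path.
\end{remark}

\section{Conclusion}

We close with two questions to which we do not know the answer.

\begin{itemize}
  \item \emph{Simple constructions.} Explicit directional affine extractors for
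  dimension $o(n)$ are known~\cite{LZ24,LZ26}. Is there one whose analysis is
  nearly as short as that of Theorem~\ref{thm:construction}? It would give a
  short proof of a $2^{n-o(n)}$ average-case lower bound.

  \item \emph{Weakly read-once programs.} In this model one only requires
  $q_v\notin\pre_v$, so $\post_v$ can be large and our count of classes fails.
  The squared correlation bound of~\cite{LZ26} contains the term $s\epsilon$,
  where Theorem~\ref{thm:main} has $\epsilon$. Is the factor $s$ necessary?
\end{itemize}

\end{document}
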